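\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath,amsfonts,amsthm,amstext}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\FAut}{FAut}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Finitely presented groups of finite automata}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every finitely generated group of automata of polynomial activity embeds in a finitely presented group of finite-state automorphisms of a regular rooted tree. This applies to the Grigorchuk group, the Gupta--Sidki groups and the iterated monodromy groups of post-critically finite polynomials. The main tool is a combination theorem for HNN extensions of finite-state groups.
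\end{abstract}

\maketitle

\section{Introduction}

This paper proves an embedding theorem of Higman type inside the class of groups defined by finite automata. For a finite alphabet $X$, the set $X^*$ of finite words is a regular rooted tree. The automorphisms of $X^*$ with finitely many states form a group $\FAut(X)$. By a \emph{finite-state group} we mean a group that embeds in $\FAut(X)$ for some $X$. An \emph{automata group} is a finitely generated, state-closed subgroup of some $\FAut(X)$. Thus the finitely generated finite-state groups are exactly the finitely generated subgroups of automata groups. Following Sidki \cite{Sidki}, we say that $g\in\FAut(X)$ has \emph{polynomial activity} if the number of words of length $n$ at which $g$ has a non-trivial state is bounded by a polynomial in $n$.

Many of the best known automata groups have polynomial, and even bounded, activity. Examples are the Grigorchuk group \cite{Gri}, the Gupta--Sidki groups \cite{GS}, and the iterated monodromy groups of post-critically finite polynomials \cite{Nekr}, among them the Basilica group. Such groups are usually not finitely presented. Finitely presented automata groups, and automata groups of type $FP_n$, were constructed by Bartholdi, Neuhauser and Woess \cite{BNW} and by Kochloukova and Sidki \cite{KS}. Those groups are linear, so they contain no infinite finitely generated torsion group.

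The classical finitely presented overgroups of the Grigorchuk group do not act faithfully on any locally finite rooted tree. Grigorchuk \cite{Gri2} embedded it in a finitely presented ascending HNN extension, and Bartholdi \cite{Bar} extended this to groups with a finite ascending $L$-presentation. Sapir and Wise \cite{SW} showed that Grigorchuk's extension is not residually finite. The overgroups of R\"over \cite{Rov}, Nekrashevych \cite{Nekr2} and Belk and Matucci \cite{BM} contain infinite simple groups. An infinite finitely presented residually finite $2$-group has been announced recently \cite{OAI}, but we know of no earlier finitely presented finite-state group that contains the Grigorchuk group.

In Section \ref{sec-main} we prove our main result.

\medskip
{\bf Theorem A} {\it Let $G$ be a finitely generated group of finite-state automorphisms of polynomial activity. Then $G$ embeds in a finitely presented subgroup of $\FAut(Z)$ for some finite alphabet $Z$.}

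\medskip
So each of the groups of bounded activity listed above lies in a finitely presented subgroup of an automata group. In particular, a finitely presented group of finite automata can contain an infinite torsion group of intermediate growth. Note the two limits of Theorem A. The overgroup is finite-state, but we do not prove that it can be chosen state-closed. Also, the method does not cover arbitrary automata of exponential activity.

The overgroup is a multiple HNN extension, and in Section \ref{sec-HNN} we give a general condition for such an extension to be finite-state. Let $V\leq\FAut(Z)$ act diagonally on $(Z\times Z)^*$, the set of pairs of words of equal length. Call a subgroup $A\leq V$ \emph{regular in $V$} if there are finitely many regular languages in $(Z\times Z)^*$ such that $A$ is the set of elements of $V$ preserving each of them.

\medskip
{\bf Theorem B} {\it Let $V\leq \FAut(Z)$ and let $E$ be a finite set. For each $e\in E$, let $A_e$ and $B_e$ be regular subgroups of $V$, and let $t_e\in\FAut(Z)$ satisfy $t_e^{-1}A_et_e=B_e$. Then the multiple HNN extension
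$$\Gamma=\langle\, V,\ \tau_e\ (e\in E)\mid \tau_e^{-1}a\tau_e=t_e^{-1}at_e \text{ for } a\in A_e\,\rangle$$
is a finite-state group.}

\medskip
The closest earlier result is the theorem of Fedorova and Oliynyk \cite{FO} that free products of finite-state groups are finite-state.

The strategy for Theorem A is as follows. Amir, Angel and Vir\'ag \cite{AAV} embedded every group of polynomial activity in a \emph{mother group}. In Section \ref{sec-branch} we embed the mother groups in groups $S$ satisfying $S\simeq S\wr P$, in the manner of P.~M.~Neumann \cite{Neu}. The relations of $S$ arise from finitely many by repeatedly moving relations down the tree, much as in \cite{Bar}.

An ascending HNN extension would make such a move a conjugation. This is impossible in the automorphism group of a tree, since conjugation preserves the first level on which an element acts. In Section \ref{sec-blocks} we therefore let $S$ act simultaneously on many blocks of a word. The moved copy of $S$ is then conjugate, by a finite automaton, to the action of $S$ on \emph{some} of the blocks. This is enough to transmit relations. The use of a stable letter to compare a factor of a direct product with a diagonal subgroup goes back to Higman's rope trick \cite{Hig}.

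\section{Preliminaries}

\subsection{Preliminaries on automata and regular languages}\label{prelim-aut}

All actions are on the right. The state of $g\in\Aut(X^*)$ at $v\in X^*$ is the automorphism $g_v$ defined by $(vw)^g=v^gw^{g_v}$. We have
\begin{equation}\label{cocycle}
(gh)_v=g_v\,h_{v^g}.
\end{equation}
We write $g=(g_x)_{x\in X}\,\pi$, where $\pi$ is the permutation induced on $X$. A permutation of $X$ is also regarded as an automorphism with trivial states at all non-empty words. A language is \emph{regular} if a finite automaton recognizes it. The image of a regular language under a finite-state automorphism is regular.

A set $L\subseteq X^*$ is \emph{prefix-free} if no element of $L$ is a proper prefix of another. For such $L$ and $g\in\Aut(X^*)$, define $\theta_L(g)\in\Aut(X^*)$ by
$$\ell w\mapsto \ell w^g\quad(\ell\in L,\ w\in X^*),$$
all words with no prefix in $L$ being fixed. If $L$ is non-empty, then $\theta_L$ is an injective endomorphism of $\Aut(X^*)$. It is the identity when $L=\{\varepsilon\}$, where $\varepsilon$ is the empty word.

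\subsection{Preliminaries on mother groups}

Let $m\geq 2$ and $d\geq 0$. The mother group $M_{m,d}$ acts on $\{0,\ldots,m-1\}^*$ and is generated by
\begin{align*}
\alpha_{-1,\sigma}&=\sigma, & \alpha_{k,\sigma}&=(\alpha_{k,\sigma},\alpha_{k-1,\sigma},1,\ldots,1)\quad(0\leq k\leq d),\\
\beta_{0,\rho}&=(\beta_{0,\rho},1,\ldots,1)\rho, & \beta_{k,\rho}&=(\beta_{k,\rho},\beta_{k-1,\rho},1,\ldots,1)\quad(1\leq k\leq d).
\end{align*}
Here $\sigma$ ranges over $\Sym(m)$, and $\rho$ ranges over the stabilizer of $0$.

\begin{theorem}\cite{AAV}\label{mother}
A group generated by a finite automaton whose activity is polynomial of degree $d$ is isomorphic to a subgroup of $M_{m,d}$ for some $m$.
\end{theorem}

The states of finitely many elements of polynomial activity form such an automaton. Hence it suffices to prove Theorem A for the groups $M_{m,d}$.

\subsection{Preliminaries on superperfect groups}

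A group $H$ is \emph{superperfect} if $H_1(H,\mathbb Z)=H_2(H,\mathbb Z)=0$. The groups $GL_n(\mathbb F_2)$ are superperfect for $n\geq 5$, see \cite{St}.

\begin{lemma}\label{homology}
Let $H$ and $P$ be superperfect groups.
\begin{enumerate}
\item The free product $H*P$ is superperfect. If $P$ acts on a finite set $X$, then $H\wr_X P=H^X\rtimes P$ is superperfect.
\item If $C$ is a perfect group and $C/K\simeq H$, then $K=[K,C]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the Mayer--Vietoris sequence, the K\"unneth formula and the Lyndon--Hochschild--Serre spectral sequence. Part (2) follows from the exact sequence $H_2(H,\mathbb Z)\to K/[K,C]\to H_1(C,\mathbb Z)$.
\end{proof}

\section{HNN extensions of finite-state groups : proof of Theorem B}\label{sec-HNN}

Put $W=Z\times Z$ and $G=\langle V,\ t_e\ (e\in E)\rangle$. The diagonal action embeds $G$ in $\FAut(W)$. Choose finite families $\mathcal A_e$ and $\mathcal B_e$ of regular subsets of $W^*$ that define $A_e$ and $B_e$ in $V$, and set
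$$\mathcal T_e=\mathcal A_e\cup\{\,T^{t_e^{-1}}\mid T\in\mathcal B_e\,\}.$$
Let $H_e$ be the group of elements of $G$ that preserve every member of $\mathcal T_e$. Since $t_e^{-1}A_et_e=B_e$, we have $A_e\leq H_e$. It follows that
\begin{equation}\label{intersections}
V\cap H_e=A_e\quad\hbox{ and }\quad V\cap t_e^{-1}H_et_e=B_e .
\end{equation}
Consider the multiple HNN extension
$$\widehat G=\langle\, G,\ s_e\ (e\in E)\mid [s_e,h]=1\text{ for }h\in H_e\,\rangle .$$
Theorem B follows from the next two lemmas.

\begin{lemma}
The group $\Gamma$ embeds in $\widehat G$.
\end{lemma}

\begin{proof}
The inclusion of $V$ and the assignment $\tau_e\mapsto s_et_e$ define a homomorphism $\Gamma\to\widehat G$. For $v\in V$ it gives
$$\tau_e^{-1}v\tau_e\mapsto t_e^{-1}\,(s_e^{-1}vs_e)\,t_e,\qquad \tau_ev\tau_e^{-1}\mapsto s_e\,(t_evt_e^{-1})\,s_e^{-1}.$$
By (\ref{intersections}), if $v\notin A_e$ then $v\notin H_e$, and if $v\notin B_e$ then $t_evt_e^{-1}\notin H_e$. So reduced words map to reduced words, and Britton's lemma shows that the homomorphism is injective.
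\end{proof}

\begin{lemma}
The group $\widehat G$ is finite-state.
\end{lemma}

\begin{proof}
We enlarge $W$ to an alphabet $W'$ by adding two kinds of letters:
\begin{itemize}
\item \emph{questions} $(T,+)$ and $(T,-)$, for $T\in\bigcup_e\mathcal T_e$;
\item \emph{bit letters} $(e,b)$, for $e\in E$ and $b\in\mathbb F_2$.
\end{itemize}
In a word over $W'$, each new letter is immediately preceded by a maximal, possibly empty, subword over $W$, which we call its \emph{segment}. An occurrence of $(T,+)$ is \emph{true} if its segment lies in $T$. An occurrence of $(T,-)$ is true if its segment does not lie in $T$.

Let $G$ act separately on each maximal subword over $W$, fixing the new letters. Let $s_e$ act as follows. Suppose that an occurrence of $(e,b)$ has a previous bit letter, and let $b'$ be the bit of the nearest one in the input word. If all questions $(T,\pm)$ with $T\in\mathcal T_e$ between these two letters are true, then $s_e$ replaces $(e,b)$ by $(e,b+b')$. It changes nothing else.

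These maps are tree automorphisms. They are finite-state because the sets $T$ are regular. An element of $H_e$ changes no bit letter, and it does not change the truth of any question from $\mathcal T_e$. Hence it commutes with $s_e$, and we obtain a homomorphism $\widehat G\to\FAut(W')$. We show that it is injective.

We have $\widehat G=\Phi\rtimes G$, where $\Phi$ is free on the elements $g^{-1}s_eg$, indexed by $e\in E$ and the cosets $H_eg$. The group $\Phi$ acts trivially on $W^*$ and $G$ acts faithfully there. So it suffices to show that every $\varphi\in\Phi\setminus\{1\}$ acts non-trivially.

Let $z_1,\ldots,z_l$ be the distinct basis elements that occur in $\varphi$, say $z_a=g_a^{-1}s_{e_a}g_a$. The element $z_a$ acts like $s_{e_a}$, except that it answers a question $(T,\pm)$ using $T^{g_a}$ in place of $T$. If $a'\neq a$ and $e_{a'}=e_a$, then $H_{e_a}g_a\neq H_{e_a}g_{a'}$. Hence $T^{g_a}\neq T^{g_{a'}}$ for some $T\in\mathcal T_{e_a}$. So there is a segment followed by a question that is true for $z_a$ and false for $z_{a'}$. Let $q_a$ be the concatenation of such words over all these $a'$.

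For any sequence $a_1,\ldots,a_n$ in $\{1,\ldots,l\}$, consider the words
$$(e_1,b_0)\;q_{a_1}\,(e_{a_1},b_1)\;q_{a_2}\,(e_{a_2},b_2)\;\cdots\;q_{a_n}\,(e_{a_n},b_n),\qquad b_i\in\mathbb F_2 .$$
Each $z_a$ preserves this set of words. It acts on the row vector $(b_0,\ldots,b_n)$ by the matrix
$$I+N_a,\qquad N_a=\sum_{i\,:\,a_i=a}E_{i-1,i},$$
where the $E_{i,j}$ are the matrix units. The $(0,n)$ entry of a product $N_{c_1}\cdots N_{c_k}$ is $1$ if $(c_1,\ldots,c_k)=(a_1,\ldots,a_n)$, and is $0$ otherwise. Therefore the $(0,n)$ entry of the matrix of $\varphi$ is the coefficient of $\xi_{a_1}\cdots\xi_{a_n}$ in the Magnus expansion of $\varphi$, given by $z_a\mapsto1+\xi_a\in\mathbb F_2\langle\!\langle \xi_1,\ldots,\xi_l\rangle\!\rangle$.

Some non-constant monomial has coefficient $1$ in this expansion. Indeed, if $\varphi=z_{c_1}^{n_1}\cdots z_{c_k}^{n_k}$ with $c_i\neq c_{i+1}$ and $n_i\neq0$, take $\xi_{c_1}^{m_1}\cdots\xi_{c_k}^{m_k}$, where $m_i$ is the largest power of $2$ dividing $n_i$. For the corresponding sequence $a_1,\ldots,a_n$, the matrix of $\varphi$ is not the identity.
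\end{proof}

\section{Overgroups of the mother groups and their relations}\label{sec-branch}

Fix $m\geq2$ and $n\geq\max\{m,6\}$. Let $\mathbf e_1,\ldots,\mathbf e_n$ be the standard basis of $\mathbb F_2^n$, and put
$$X=\mathbb F_2^n\setminus\{0\},\qquad o=\mathbf e_1,\qquad X'=X\setminus\{o\},\qquad P=GL_n(\mathbb F_2).$$
Let $P_0\simeq GL_{n-1}(\mathbb F_2)$ be the subgroup of $P$ that fixes $o$ and preserves the span of $\mathbf e_2,\ldots,\mathbf e_n$. Both $P$ and $P_0$ are superperfect, and $P$ is $2$-transitive on $X$.

Set $C_{-1}=P$ and $D_{-1}=1$. For $j\geq0$ define
$$D_j=C_{j-1}\wr_{X'}P_0,\qquad C_j=P*D_j .$$
These groups are finitely presented, and they are superperfect by Lemma \ref{homology}. The inclusion $C_{-1}\leq C_0$ induces, one after another, inclusions $D_{j-1}\leq D_j$ and $C_{j-1}\leq C_j$. For $x\in X'$, let $r_x:C_{j-1}\to D_j$ be the inclusion of the coordinate $x$ of the base group. Let $\beta:P_0\to D_j$ be the inclusion of the top group.

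For $c\in C_j$ and $x\in X$, write $[c]_x$ for the element of the base group of $C_j\wr_XP$ that has $c$ in coordinate $x$ and $1$ elsewhere. Define a homomorphism $\psi=\psi_j:C_j\to C_j\wr_XP$ by
\begin{align*}
\psi(a)&=a &&(a\in P),\\
\psi(r_x(c))&=[r_x(c)]_o\,[c]_x &&(c\in C_{j-1},\ x\in X'),\\
\psi(\beta(\pi))&=[\beta(\pi)]_o\,\pi &&(\pi\in P_0).
\end{align*}
This is well defined because $P_0$ fixes $o$, and it is compatible with the inclusions $C_{j-1}\leq C_j$. Iterating $\psi$ gives an action of $C_j$ on $X^*$. It also gives elements $c_v\in C_j$, for $c\in C_j$ and $v\in X^*$, that satisfy (\ref{cocycle}) and represent the states of $c$.

Let $N_j$ be the kernel of this action and let $S_j=C_j/N_j\leq\Aut(X^*)$. Then $N_{-1}=1$, and by induction on $j$ each $S_j$ is an automata group. The element $r_x(c)$ acts as $\theta_{o^*x}(c)$, where $o^*x=\{o^kx\mid k\geq0\}$.

\begin{lemma}\label{mother-in-S}
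The group $M_{m,d}$ embeds in $S_d$.
\end{lemma}

\begin{proof}
Identify $0,\ldots,m-1$ with $\mathbf e_1,\ldots,\mathbf e_m$, and identify $\Sym(m)$ with a group of permutation matrices in $P$. Put $r=r_{\mathbf e_2}$. Let $M\leq S_d$ be generated by the images of $r^{k+1}(\sigma)$ for $-1\leq k\leq d$, and of $r^k(\beta(\rho))$ for $0\leq k\leq d$. These elements preserve the subtree $\{\mathbf e_1,\ldots,\mathbf e_m\}^*$, and they restrict to $\alpha_{k,\sigma}$ and $\beta_{k,\rho}$ on it.

At each vertex of the subtree, every element of $M$ permutes the next letter by an element of $\Sym(m)$. At each vertex outside the subtree its state is trivial. Hence restriction to the subtree is an isomorphism $M\to M_{m,d}$.
\end{proof}

\begin{lemma}\label{onto}
For $j\geq0$ the homomorphism $\psi:C_j\to C_j\wr_XP$ is surjective.
\end{lemma}

\begin{proof}
The image $I$ contains $P$. Let $x\in X'$, and choose $a\in P$ that fixes $o$ and moves $x$. For $c,c'\in C_{j-1}$, the commutator of $\psi(r_x(c))$ with $a^{-1}\psi(r_x(c'))a$ is $[r_x([c,c'])]_o$. Since $C_{j-1}$ is perfect, $I$ contains $[r_x(c)]_o$ for every $c\in C_{j-1}$. Therefore it also contains $[c]_x$.

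Moreover $I$ contains $[\beta(\pi)]_o=\psi(\beta(\pi))\pi^{-1}$. As $P\leq C_{j-1}$ and $P$ is transitive, $I$ contains both $P$ and $D_j$ in every coordinate.
\end{proof}

\begin{lemma}\label{rays}
Let $c\in C_j$ and let $\eta$ be an infinite word over $X$. If $\eta$ ends in $ooo\cdots$, then so does $\eta^c$, and $c_v\in D_j$ for all sufficiently long prefixes $v$ of $\eta$. Otherwise $c_v=1$ for all sufficiently long prefixes $v$ of $\eta$.
\end{lemma}

\begin{proof}
In the second case the conclusion implies that $\eta^c$ does not end in $ooo\cdots$. So by (\ref{cocycle}), the elements $c$ that satisfy the lemma for all $\eta$ are closed under products. The elements of $P$ satisfy it, which also settles $j=-1$.

Let $c\in D_j$. If $\eta=ooo\cdots$, then $\eta^c=\eta$ and $c_v=c$ for every prefix $v$. Otherwise $\eta$ has a prefix $v=o^kx$ with $x\in X'$. Then $c_v\in C_{j-1}$, and we apply induction on $j$.
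\end{proof}

\begin{cor}\label{closed}
Let $g\in\Aut(X^*)$, $j\geq0$ and $x\in X'$. Then $\theta_{\{o\}}(g)\in S_j$ if and only if $g\in S_j$. Also $\theta_{o^*x}(g)\in S_j$ if and only if $g\in S_{j-1}$.
\end{cor}

\begin{proof}
The first statement follows from Lemma \ref{onto} and the fact that $S_j$ is state-closed. If $g\in S_{j-1}$, then $\theta_{o^*x}(g)$ lies in the image of $D_j$.

Conversely, suppose that $h=\theta_{o^*x}(g)\in S_j$. Since $h$ is its own state at every $o^k$, Lemma \ref{rays} shows that $h$ lies in the image of $D_j$. Hence $g=h_x\in S_{j-1}$.
\end{proof}

We can now describe the relations of $S_j$. Fix $j\geq0$. Let $K_0$ be the normal closure in $C_j$ of the subgroups $r_x(N_{j-1})$, for $x\in X'$. Define
\begin{equation}\label{Kk}
K_{k+1}=K_0\cdot\psi^{-1}(K_k^X),
\end{equation}
where $K_k^X$ is viewed inside the base group of $C_j\wr_XP$. This is an ascending chain of normal subgroups of $C_j$.

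\begin{prop}\label{relations}
We have $N_j=\bigcup_kK_k$, and $K_k=[K_k,C_j]$ for all $k$. In particular $N_j=[N_j,C_j]$.
\end{prop}

\begin{proof}
Since $K_0\leq N_j$ and $\psi^{-1}(N_j^X)=N_j$, every $K_k$ lies in $N_j$.

Conversely, let $c\in N_j$. All $c_v$ lie in $N_j$, and $N_j\cap D_j=\prod_{x\in X'}r_x(N_{j-1})\leq K_0$. By Lemma \ref{rays}, every infinite word has a prefix $v$ with $c_v\in K_0$. By compactness, there is a $k$ such that every word of length $k$ has such a prefix. We show by induction on $k$ that this forces $c\in K_k$. If $c\notin K_0$, then each $c_x$, for $x\in X$, has the same property with $k-1$ in place of $k$. Since $c$ fixes the first level, $c\in\psi^{-1}(K_{k-1}^X)\leq K_k$.

For the second statement we induct on $j$, and then on $k$. From $N_{j-1}=[N_{j-1},C_{j-1}]$ we get $K_0=[K_0,C_j]$. Suppose that $K_k=[K_k,C_j]$, and put $Q=\psi^{-1}(K_k^X)$. By Lemma \ref{onto},
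$$\psi([Q,C_j])=[K_k^X,\,C_j\wr_XP]=K_k^X .$$
By Lemmas \ref{homology} and \ref{onto}, $\ker\psi=[\ker\psi,C_j]\leq[Q,C_j]$. Thus $Q=[Q,C_j]$, and so $K_{k+1}=[K_{k+1},C_j]$.
\end{proof}

\section{Actions on blocks}\label{sec-blocks}

Fix $d\geq0$. Let $E$ be the finite set of triples $e=(i,j,L)$ of the following two kinds:
$$(j,\,j,\,\{o\})\quad(0\leq j\leq d),\qquad\qquad (j-1,\,j,\,o^*x)\quad(1\leq j\leq d,\ x\in X').$$
In each case $L$ is regular and prefix-free, and $\varepsilon\notin L$. By Corollary \ref{closed},
\begin{equation}\label{closed2}
\theta_L(g)\in S_j\ \Longleftrightarrow\ g\in S_i .
\end{equation}

Put $J=\{*,0,1,\ldots,d\}$ and $Z=J\times X\times X$. The three coordinates of a letter of $Z$ are called its \emph{control}, its \emph{tag} and its \emph{digit}. A \emph{block of type $j$} in a word over $Z$ is a maximal interval of positions whose controls read $j**\cdots*$. The blocks are disjoint, and they cover all positions except an initial run of controls $*$.

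Let $L\subseteq X^*$ be prefix-free. A position in a block is \emph{$L$-late} if the word formed by the digits of the block strictly before it has a prefix in $L$. Otherwise it is \emph{$L$-early}. The $L$-late positions form a terminal interval of the block, possibly empty, called its \emph{$L$-tail}. Applying $\theta_L(g)$ to the digits of a block is the same as applying $g$ to the digits of its $L$-tail. This does not change which positions are $L$-late.

Let $e=(i,j,L)\in E$. A position $u$ of a word $w$ is an \emph{$e$-trigger} if $u-1$ lies in a block of type $j$, and the digits of that block up to and including position $u-1$ form a word of $L$. The position $u$ itself need not lie in that block. Define $w^{t_e}$ by making the following changes, all determined by the input word $w$:
\begin{enumerate}
\item at each $e$-trigger, apply the transposition $(*\ i)$ to the control;
\item at each $L$-early position of a block of type $j$, interchange the tag and the digit.
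\end{enumerate}

\begin{lemma}\label{te}
We have $t_e\in\FAut(Z)$. There is a regular language $R_e\subseteq(J\times X)^*$ with the following property: $u$ is an $e$-trigger of $w$ if and only if the controls and tags of $w^{t_e}$ before $u$ form a word of $R_e$. Membership in $R_e$ is not affected by prefixing letters with control $*$.
\end{lemma}

\begin{proof}
Consider the finite automaton that records whether the last position read lies in a block of type $j$. If it does, the automaton also records whether the digits of that block have a proper prefix in $L$. If they have none, it records the state that they produce in an automaton for $L$.

This information decides whether the next position is an $e$-trigger. Together with the next control, it decides whether (2) applies there. So each state induces a permutation of $Z$, and $t_e\in\FAut(Z)$.

The same automaton can be run on the controls and tags of $w^{t_e}$. At each step it knows whether (1) applies, so it recovers the control of $w$. It needs the digit of $w$ only when (2) applies, and then that digit is the tag of $w^{t_e}$. This defines $R_e$. Initial letters with control $*$ leave the automaton in its initial state.
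\end{proof}

Call a block of a word \emph{$e$-marked}, where $e=(i,j,L)$, if it has type $i$ and the controls and tags before it form a word of $R_e$. The \emph{class} of a block consists of its type and the set of $e\in E$ for which it is $e$-marked. The class is computed by a finite automaton from the controls and tags up to the first position of the block, and it does not depend on any digit.

Let $\Omega$ be the finite set of classes that occur, and let $j(\omega)$ be the type of $\omega\in\Omega$. Let $\Omega_j$ be the set of classes of type $j$, and let $\Omega_e$ be the set of classes of $e$-marked blocks. All these sets are non-empty.

For $g\in\Aut(X^*)$, let $g^{(\omega)}\in\Aut(Z^*)$ apply $g$ to the digits of every block of class $\omega$, and change nothing else. If $g$ is finite-state, so is $g^{(\omega)}$. Elements belonging to different classes commute. A block of a given class can have any length and any digits. So we obtain an embedding
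$$V=\prod_{\omega\in\Omega}S_{j(\omega)}^{(\omega)}\ \leq\ \FAut(Z)$$
of the direct product of the groups $S_{j(\omega)}$. For $\Delta\subseteq\Omega$ put
$$Y_\Delta(g)=\prod_{\omega\in\Delta}g^{(\omega)} .$$

\begin{lemma}\label{conjugation}
For $e=(i,j,L)\in E$ and $g\in\Aut(X^*)$,
$$t_e^{-1}\,Y_{\Omega_j}(\theta_L(g))\,t_e=Y_{\Omega_e}(g).$$
\end{lemma}

\begin{proof}
We first show that the non-empty $L$-tails of the blocks of type $j$ in $w$ occupy exactly the same intervals as the $e$-marked blocks of $w^{t_e}$.

The first position of such a tail is an $e$-trigger with control $*$, so its control in $w^{t_e}$ is $i$. Since $L$ is prefix-free, neither the other positions of the tail nor the position following it is an $e$-trigger. Their controls are therefore unchanged, and the tail becomes a block of type $i$. This block is $e$-marked by Lemma \ref{te}. Conversely, an $e$-marked block of $w^{t_e}$ begins at an $e$-trigger of $w$ whose control in $w$ is $*$. Such a position begins an $L$-tail of a block of type $j$.

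The map $t_e$ does not change the digits on these intervals, and these digits have no influence on the changes (1) and (2). The element $Y_{\Omega_j}(\theta_L(g))$ applies $g$ to the digits on each of these intervals in $w$. The element $Y_{\Omega_e}(g)$ does the same in $w^{t_e}$. The formula follows.
\end{proof}

\begin{lemma}\label{regular}
Let $\Delta\subseteq\Omega$ be non-empty, and let $L\subseteq X^*$ be non-empty, regular and prefix-free. Put
$$H=\{\,Y_\Delta(\theta_L(g))\mid g\in\Aut(X^*)\,\}.$$
Then $V\cap H$ is regular in $V$.
\end{lemma}

\begin{proof}
Call a position \emph{active} if it lies in the $L$-tail of a block whose class is in $\Delta$. We define subsets of $(Z\times Z)^*$.
\begin{itemize}
\item For $x\in X$, let $T_x$ be the set of pairs $(w,w')$ such that the last position of $w$ is not active and has digit $x$.
\item Let $T$ be the set of pairs $(w,w')$ such that the last positions of $w$ and $w'$ are active, and the $L$-tails containing them carry the same word of digits.
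\end{itemize}
In the definition of $T$ the two tails end together, so they must also begin together. A finite automaton can therefore compare them letter by letter. Thus $T$ and the $T_x$ are regular. An element of $H$ preserves the set of active positions, fixes all other digits, and applies one and the same $g$ to all active tails. So $H$ preserves these sets.

Conversely, suppose that $v=\prod_\omega v_\omega^{(\omega)}\in V$ preserves them. If $\omega\notin\Delta$, no position in a block of class $\omega$ is active, and invariance of the $T_x$ gives $v_\omega=1$. If $\omega\in\Delta$, invariance of the $T_x$ shows that $v_\omega$ fixes every word with no proper prefix in $L$. Hence $v_\omega$ fixes each $\ell\in L$, and it is determined by its states $g_{\omega,\ell}$ at the words $\ell\in L$.

Let $\omega,\omega'\in\Delta$, let $\ell,\ell'\in L$, and let $y\in X^*$ be non-empty. Choose a word $w$ that ends with a block of class $\omega$ with digits $\ell y$. Choose $w'$ that ends with a block of class $\omega'$ with digits $\ell'y$. By the last statement of Lemma \ref{te}, we may prefix letters with control $*$ so that $w$ and $w'$ have equal length. Then $(w,w')\in T$, and invariance of $T$ gives $y^{g_{\omega,\ell}}=y^{g_{\omega',\ell'}}$. So all the $g_{\omega,\ell}$ are equal, and $v\in H$.
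\end{proof}

For $e=(i,j,L)\in E$ put
$$A_e=Y_{\Omega_j}(\theta_L(S_i)),\qquad B_e=Y_{\Omega_e}(S_i).$$
Lemma \ref{regular}, applied to $(\Omega_j,L)$ and combined with (\ref{closed2}), shows that $A_e$ is a regular subgroup of $V$. Applied to $(\Omega_e,\{\varepsilon\})$, it shows that $B_e$ is a regular subgroup of $V$. Lemma \ref{conjugation} and Theorem B now give the following.

\begin{cor}\label{Gamma-fs}
The multiple HNN extension
$$\Gamma=\langle\, V,\ \tau_e\mid \tau_e^{-1}\,Y_{\Omega_j}(\theta_L(g))\,\tau_e=Y_{\Omega_e}(g)\ \text{ for } e=(i,j,L)\in E,\ g\in S_i\,\rangle$$
is a finite-state group. It contains $S_d$.
\end{cor}

\section{Finite presentability : proof of Theorem A}\label{sec-main}

By Theorem \ref{mother}, Lemma \ref{mother-in-S} and Corollary \ref{Gamma-fs}, the following result completes the proof of Theorem A.

\begin{theorem}
The group $\Gamma$ of Corollary \ref{Gamma-fs} is finitely presented.
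\end{theorem}

\begin{proof}
Let $\widetilde V=\prod_{\omega\in\Omega}C_{j(\omega)}$. This is a finitely presented group that maps onto $V$. We use the notation $c^{(\omega)}$ and $Y_\Delta(c)$ in $\widetilde V$ as well.

For $e=(i,j,L)\in E$ we choose a map $\lambda_e:C_i\to C_j$ that lifts $\theta_L:S_i\to S_j$. If $L=o^*x$, we take $\lambda_e=r_x$. If $L=\{o\}$, we let $\lambda_e(c)$ be any element with $\psi(\lambda_e(c))=[c]_o$, which exists by Lemma \ref{onto}.

Let $\widetilde\Gamma$ be generated by $\widetilde V$ and letters $\tau_e$, for $e\in E$, subject to
\begin{align}
Y_{\Omega_j}(c)&=1 &&(0\leq j\leq d,\ c\in\ker\psi_j),\label{R1}\\
\tau_e^{-1}\,Y_{\Omega_j}(\lambda_e(c))\,\tau_e&=Y_{\Omega_e}(c) &&(e=(i,j,L)\in E,\ c\in C_i).\label{R2}
\end{align}
Since $C_j/\ker\psi_j\simeq C_j\wr_XP$ is finitely presented, finitely many of the relations (\ref{R1}) imply the others. Given (\ref{R1}), both sides of (\ref{R2}) are homomorphisms in $c$. So it suffices to impose (\ref{R2}) on finitely many generators of $C_i$. Hence $\widetilde\Gamma$ is finitely presented.

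The group $\Gamma$ is the quotient of $\widetilde\Gamma$ by the normal closure of the subgroups $N_{j(\omega)}^{(\omega)}$. We will show that these subgroups are already trivial in $\widetilde\Gamma$. All equalities below are in $\widetilde\Gamma$.

\medskip
{\bf Claim 1} Let $K$ be a normal subgroup of $C_j$ with $K=[K,C_j]$ and $Y_{\Omega_j}(K)=1$. Then $K^{(\omega)}=1$ for all $\omega\in\Omega_j$.

\medskip
{\bf Proof of Claim 1} For $a\in K$ and $c\in C_j$ we have
$$[a,c]^{(\omega)}=[\,Y_{\Omega_j}(a),\,c^{(\omega)}\,]=1,$$
and these commutators generate $K$.

\medskip
{\bf Claim 2} For $0\leq j\leq d$ and $\omega\in\Omega_j$ we have $N_j^{(\omega)}=1$.

\medskip
{\bf Proof of Claim 2} We induct on $j$. Let $K_0\leq K_1\leq\cdots$ be the chain (\ref{Kk}) in $C_j$. We prove by induction on $k$ that $Y_{\Omega_j}(K_k)=1$.

If $j=0$, then $K_0=1$. If $j\geq1$, let $e=(j-1,j,o^*x)$ with $x\in X'$. Since $\Omega_e\subseteq\Omega_{j-1}$, the induction hypothesis on $j$ gives $Y_{\Omega_e}(N_{j-1})=1$. By (\ref{R2}) we get $Y_{\Omega_j}(r_x(N_{j-1}))=1$. This holds for every $x\in X'$, so $Y_{\Omega_j}(K_0)=1$.

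Suppose that $Y_{\Omega_j}(K_k)=1$, and let $e=(j,j,\{o\})$. By Proposition \ref{relations} and Claim 1, $K_k^{(\omega)}=1$ for all $\omega\in\Omega_j$. In particular $Y_{\Omega_e}(K_k)=1$, and (\ref{R2}) gives $Y_{\Omega_j}(\lambda_e(K_k))=1$. Because $\psi$ is surjective and $P$ is transitive on $X$, the group $\psi^{-1}(K_k^X)$ is the normal closure of $\lambda_e(K_k)$ and $\ker\psi$. By (\ref{R1}) it is killed by $Y_{\Omega_j}$. Hence $Y_{\Omega_j}(K_{k+1})=1$.

By Proposition \ref{relations} we conclude that $Y_{\Omega_j}(N_j)=1$ and $N_j=[N_j,C_j]$. One more application of Claim 1 proves Claim 2.

\medskip
Therefore the map $\widetilde\Gamma\to\Gamma$ is an isomorphism, and $\Gamma$ is finitely presented.
\end{proof}

\end{document}
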